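\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\term}[1]{\emph{\bfseries #1}}
\newcommand{\sq}[1]{\boldsymbol{#1}}
\newcommand{\pv}[1]{\lceil #1\rceil}
\newcommand{\ov}[1]{\lfloor #1\rfloor}
\newcommand{\Hid}{\mathcal{H}^{\omega}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\foc}{\mathit{focus}}
\newcommand{\load}{\mathit{load}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\junk}{\mathsf{junk}}

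\begin{document}
\title{\bf The Exact Power of a Game-Semantic\\ Model of Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamada defined \emph{viability}, a notion of computability internal to game semantics, and proved that every strategy definable in PCF arises from a viable strategy by hiding internal moves. We replace this inclusion by a characterization. On effective games, an innocent strategy is the hiding of a viable strategy \emph{if and only if} it is recursive. No type structure or bracketing condition is assumed. If the game has finitely many moves, a finite table on the last two moves of the P-view suffices. If one further move of the position may be read, exactly the recursive strategies are obtained, innocent or not; this confirms a conjecture of Yamada. We also settle his question on the hierarchy of $n$-viable strategies: it has exactly two levels.
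\end{abstract}

\section{Introduction}
This paper determines which strategies can be computed in the game-semantic model of computation of Yamada \cite{Y17}. Up to hiding, the innocent ones among them are precisely the recursive ones, whether or not the game interprets a type of a programming language.

\subsection{Viable strategies and PCF}
In game semantics a program is a strategy for \emph{Player} (P) against \emph{Opponent} (O). The customary notion of computability for strategies is borrowed from Turing machines: a strategy is \emph{recursive} if its positions can be enumerated \cite{AJM,HO}. Yamada proposed a notion that mentions only games. He works with \emph{dynamic games} \cite{YA}, where P may make \emph{internal} moves, which are later erased by \emph{hiding}. A strategy is \emph{viable} if its next move is computed, from a bounded state and the last three moves of the P-view, by a second strategy that has a finite table. The main theorem of \cite{Y17} says that every strategy definable in PCF is the hiding of a viable strategy. It is proved by induction on the construction of the strategy.

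\subsection{Our research problem: the exact power of viability}
Viability makes sense on every game, but such an induction reaches only the denotations of programs. Accordingly, three problems are left open in \cite{Y17}:
\begin{enumerate}
\item What is the exact computational power of viable strategies?
\item Is there a similar notion for \emph{non-innocent} strategies, which model programs with state? It is conjectured there that there is.
\item Call a strategy \emph{$(n+1)$-viable} if its next move is computed by an $n$-viable strategy, where $1$-viable means viable. Is the resulting hierarchy strict?
\end{enumerate}

\subsection{Computing with pointers}
It is not hard to run a Turing machine in internal moves. The difficulty is to act on its result. A general strategy may answer a question arbitrarily far back in the P-view, and later return to a question that it has jumped over. A viable strategy can point only to a bounded number of places.

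Our solution rests on the rule for internal pointers. When P points to an internal O-move, the P-view reverts to the one she had when that move was created. An internal move is thus a \emph{continuation}. We arrange internal moves into a tape, which P rewrites by sweeping over it, and in which some cells carry continuations. A sweep copies these continuations at no cost. The tape holds one for each O-move of the external P-view. A simulated machine selects one of them, and P follows it back to the required justifier.

\subsection{Our contribution and related work}
We solve the three problems.
\begin{enumerate}
\item Every recursive innocent strategy on a game without internal moves is the hiding of a viable strategy (Theorem~\ref{ThmMain}). On effective games the converse holds (Corollary~\ref{CorExact}). If the game has finitely many moves, the viable strategy is itself given by a finite table on the last two moves of the P-view.
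\item If the third last move of the \emph{position} may also be read, the same results hold for all strategies, apart from the statement on finite tables. Some such extension is necessary (Proposition~\ref{PropSharp}).
\item There is a $2$-viable strategy that is not viable, and $n$-viability equals $2$-viability for all $n\geqslant 2$ (Theorem~\ref{ThmHierarchy}).
\end{enumerate}
Two points left implicit in \cite{Y17}, on justifiers and on initial moves, are made explicit in Section~\ref{SecViability}.

The closest later works are also by Yamada. In \cite{Y18} the strategies for PCF are implemented by pushdown automata whose tape carries pointers, and pointers are shown to make non-erasing stack automata Turing complete. In \cite{Y23} finitely presentable strategies are shown to suffice for PCF, in a different framework of games. So the insight that pointers can replace unbounded symbolic storage is his. Both theorems concern PCF. Ours covers arbitrary games, strategies that violate bracketing, and strategies that violate innocence.

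Several other ideas are borrowed. Keeping a code of the current view and consulting a machine for the next move is the idea of the universality theorems for PCF \cite{AJM,HO}; see \cite{KNO} for an untyped analogue. For well-bracketed innocent strategies on PCF types, those theorems and \cite{Y17} already give our first result up to equivalence of strategies. Keeping the entire history in one store comes from the factorization theorem of Abramsky and McCusker \cite{AM}. The use of pointers to return to earlier views is familiar from abstract machines for games \cite{DHR,CH}.

\subsection{The structure of the paper}
Section~\ref{SecPrelim} recalls the definitions. Section~\ref{SecMain} builds the tape, proves the main theorem and its sharpness, and then treats the hierarchy. Section~\ref{SecConclusion} concludes.

\begin{notation}
Bold letters denote finite sequences, and $\sq{\epsilon}$ is the empty one. Pointers are part of a sequence of moves. We distinguish a move from an occurrence of it only where confusion could arise.
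\end{notation}

\section{Preliminary: games and strategies}\label{SecPrelim}
Apart from rounds, effective games and the last two clauses of Definition~\ref{DefViable}, the notions of this section come from \cite{Y17,YA}.

\subsection{Games}
An \term{outer tag} is a word generated by $\sq{e}::=\sq{\gamma}\mid \sq{e}\hbar\sq{e}\mid\Lbag\sq{e}\Rbag$, where $\sq{\gamma}\in\{\ell,\hbar\}^*$. A \term{tagged element} $[m]_{\sq{e}}$ is a pair of an \term{inner element} $m$ and an outer tag $\sq{e}$. An inner element may itself carry \emph{inner tags}, two of which are called $\mathscr{N}$ and $\mathscr{S}$.

\begin{definition}[Arenas]
An \term{arena} $G$ has a set $M_G$ of tagged elements, called \term{moves}, with finitely many inner elements in all. Each move belongs to O or to P, is a question or an answer, and has a \term{priority order} from a finite subset of $\mathbb{N}$. It is \term{external} if this order is $0$, and \term{internal} otherwise. Some moves are \term{initial}, and an \term{enabling} relation on moves satisfies:
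\begin{itemize}
\item[(E1)] initial moves are external O-questions, and no move enables them;
\item[(E2)] an answer is enabled only by questions of its own priority order;
\item[(E3)] a move enables only moves of the other player;
\item[(E4)] a P-move enables only moves of its own priority order.
\end{itemize}
A bijection assigns to each internal P-move an internal O-move, its \term{dummy}. It acts by a finite map on inner tags, and it preserves the priority order and the question/answer label.
\end{definition}

In a \term{j-sequence}, each non-initial occurrence \emph{points to} an earlier occurrence that enables it, its \term{justifier}. The \term{P-view} is given by $\pv{\sq{\epsilon}}=\sq{\epsilon}$; by $\pv{\sq{s}p}=\pv{\sq{s}}p$ for a P-move $p$; by $\pv{\sq{s}o}=o$ for an initial move $o$; and by $\pv{\sq{s}p\sq{t}o}=\pv{\sq{s}}po$ if the O-move $o$ points to $p$. Its first element is the \term{opening occurrence}. The \term{O-view} is given by $\ov{\sq{\epsilon}}=\sq{\epsilon}$; by $\ov{\sq{s}o}=\ov{\sq{s}}o$ for an O-move $o$; and by $\ov{\sq{s}o\sq{t}p}=\ov{\sq{s}}op$ if the P-move $p$ points to $o$. For an occurrence $x$, we write $\pv{x}$ for the P-view of the prefix ending at $x$.

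The operation $\mathcal{H}^d$ deletes the moves of priority orders $1,\dots,d$ and composes pointers and enablings through them. The operation $\Hid$ deletes all internal moves in this way. A j-sequence is \term{legal} if the players alternate, the priority order changes only immediately after O-moves (\emph{IE-switch}), and \emph{visibility} holds in it and in its image under each $\mathcal{H}^d$. Visibility means that a player's pointers go into that player's view of the preceding prefix.

\begin{definition}[Games]
A \term{game} $G$ is an arena with a non-empty, prefix-closed set $P_G$ of legal j-sequences, its \term{positions}, such that:
\begin{itemize}
\item[(DP2)] An internal O-move is the dummy of the P-move $p$ just before it. It points to $p$ if the justifier $t$ of $p$ is external, and to the occurrence just before $t$ if $t$ is internal.
\end{itemize}
The game $\Hid(G)$ has the positions $\Hid(\sq{s})$ for $\sq{s}\in P_G$. A game is \term{normalized} if it has no internal moves. It is \term{effective} if $P_G$ is recursively enumerable and one can compute whether a given move of $G$ is internal.
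\end{definition}

Cutting a position before each external O-move divides it into \term{rounds}. By IE-switch, a completed round consists of an external O-move, some pairs of an internal P-move and its dummy, and an external P-move.

\subsection{Strategies}
A \term{strategy} $\sigma:G$ is a non-empty set of even-length positions that is closed under even-length prefixes and has at most one response to each odd-length position. It is \term{innocent} if $\sq{s}ab,\sq{t}\in\sigma$, $\sq{t}a\in P_G$ and $\pv{\sq{s}a}=\pv{\sq{t}a}$ imply $\sq{t}ab\in\sigma$, with the corresponding pointer. We do not assume innocence unless we say so. A strategy is \term{recursive} if it is a recursively enumerable set. The \term{hiding} of $\phi$ is
\[
\Hid(\phi)=\{\Hid(\sq{s})\mid \sq{s}\in\phi \text{ is empty or ends with an external move}\}.
\]

\subsection{Viability}\label{SecViability}
\begin{definition}[Schemes]
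A \term{scheme} on $G$ consists of the following data.
\begin{itemize}
\item A set of \term{selected} inner elements (the \emph{query}). It contains those of all initial moves, and otherwise only inner elements of internal moves. The \term{state} of a P-view is the list of the selected inner elements that occur in it.
\item A finite set $S$ of states.
\item For each $\sq{m}\in S$, a partial function $F_{\sq{m}}$. Its argument is a triple of moves, with $\square$ standing for a missing move. Its value is a tagged element and a \term{mark}. The mark names an occurrence in the P-view: the last, the third last, or the $i$-th selected one.
\end{itemize}
The strategy \term{realized} by the scheme is the least set containing $\sq{\epsilon}$ and closed under this rule. Suppose that $\sq{s}$ is in the set, $\pv{\sq{s}a}$ has state $\sq{m}\in S$, and $F_{\sq{m}}$ sends the last three moves of $\pv{\sq{s}a}$ to $b$. Let $b$ point as its mark says. If $\sq{s}ab\in P_G$, then $\sq{s}ab$ is in the set.
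\end{definition}

\begin{remark}
Marks are implicit in \cite{Y17}, where a footnote says that the justifier is the last, third last or opening occurrence. When strategies are concatenated, the opening occurrence of a component becomes an internal occurrence selected by the query, so we allow selected occurrences. Proposition~\ref{PropSharp}(1) shows that the main theorem of \cite{Y17} itself requires this reading.
\end{remark}

\begin{convention}
The query recognizes initial moves by their inner elements. We therefore assume that no initial move has the same inner element as a non-initial move. This holds for the games of PCF types, and it can always be arranged by renaming moves.
\end{convention}

The functions $F_{\sq{m}}$ are computed in the \term{instruction game} $\mathcal{I}(G)=\mathcal{G}(M_G)^3\Rightarrow\mathcal{G}(M_G)$, which is played as follows. O opens by asking either for the inner element and mark of the output, or for its outer tag. The former is given in one answer. The latter is written one letter per question and terminated by $\checkmark$, and each further question of O points to the preceding answer. Meanwhile, P may put the same two kinds of question about the three inputs, in any number of \term{threads}. Every move of the thread \emph{named} $\sq{f}$ has the outer tag $\Lbag\sq{f}\Rbag\hbar$. The first move of a thread points to the opening occurrence, and each later one points to its predecessor in the thread. Different threads need different names; for the bracket-free names that we use, there is no other restriction.

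The game $\mathcal{I}(G)$ is normalized and effective. Every O-move after the first points to the move just before it, so P-views are whole positions. A strategy $\tau:\mathcal{I}(G)$ \term{computes} the partial function obtained by playing it, once for each opening question, against an O who describes the given triple truthfully.

A strategy on $\mathcal{I}(G)$ is \term{tabular} if a finite table gives its next move from the last $K$ moves, for some fixed $K$. A table may also consult the \emph{m-view}, the subsequence of brackets of bounded depth read or written so far. The tables that we construct ignore it, as permitted in \cite{Y17}.

\begin{definition}[Viability]\label{DefViable}
Consider a strategy realized by a scheme. It is
\begin{itemize}
\item \term{viable}, or \term{$1$-viable}, if each $F_{\sq{m}}$ is computed by a tabular strategy;
\item \term{$(n+1)$-viable} if each $F_{\sq{m}}$ is computed by an $n$-viable strategy on $\mathcal{I}(G)$;
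\item \term{locally recursive} if each $F_{\sq{m}}$ is partial recursive.
\end{itemize}
We define \term{h-viable} strategies like viable ones, except that $F_{\sq{m}}$ has a fourth input: the third last move of the position $\sq{s}a$ itself.
\end{definition}

\section{The power of viable strategies}\label{SecMain}
Sections~\ref{SecElementary}--\ref{SecTape} develop the tools for the main theorem, which is proved in Section~\ref{SecCompleteness}. The remaining two subsections treat sharpness and the hierarchy.

\subsection{Elementary functions}\label{SecElementary}
We first isolate the manipulations of outer tags that we need, so that no table has to be written out.

\begin{definition}[Elementary functions]
A \term{piece} is a fixed word or a tuple $(i,n,C,h)$. Here $i$ names an input, $n\in\mathbb{N}$, $C$ is a finite set of non-empty words none of which is a prefix of another, and $h$ maps $C$ to non-empty words. To evaluate such a tuple, discard the first $n$ letters of the outer tag of input $i$, split off words $c_1,c_2,\ldots\in C$ from the left for as long as possible, and return $h(c_1)h(c_2)\cdots$.

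For a fixed $N$, the \term{case} of a tuple of moves consists of their inner elements and the first $N$ letters of their outer tags. A function $F$ as in a scheme is \term{elementary} if, for some $N$, each case determines either that $F$ is undefined, or an inner element, a mark and a finite list of pieces. In the latter event, the outer tag of the value is the concatenation of the values of the pieces, and $F$ is undefined if this word is not an outer tag.
\end{definition}

\begin{lemma}[Elementary functions are tabular]\label{LemElementary}
Every elementary function, of three or four inputs, is computed by a tabular strategy.
\end{lemma}
\begin{proof}
P first determines the case, using boundedly many moves in threads with fixed names. If she was asked for the inner element and mark, she now answers. Otherwise she treats the pieces in order. She writes a fixed word directly. For a piece $(i,n,C,h)$, she opens a thread on the tag of input $i$, with a name reserved for this case and this place in the list. She skips $n$ letters. She then reads until she has a word $c\in C$, writes $h(c)$, and repeats. The piece ends when she reads $\checkmark$ or the letters read cannot be completed to a word of $C$. After the last piece she writes $\checkmark$.

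Until the first reserved thread is opened, the position has bounded length. Afterwards, her next move is determined by three things: the name of the latest thread; the latest uninterrupted run of reading in it, including whether that run began the thread; and the number of letters written since. Runs of reading are bounded because $C$ is finite and each $h(c)$ is non-empty. Runs of writing are bounded because there are finitely many pieces. Hence the last $K$ moves determine the next move, for a suitable $K$, and its justifier is one of them or the opening occurrence. Only finitely many thread names are used, so the table is finite.
\end{proof}

\subsection{Scratch games}
Next, we add to a game internal moves that O cannot observe.

\begin{definition}[Scratch games]
Let $G$ be a normalized game, $\Gamma$ a finite set of new \term{labels}, and $W\subseteq\{\ell,\hbar\}^*$ a decidable set. The \term{scratch game} $G[\Gamma,W]$ has the moves of $G$ and, for $\gamma\in\Gamma$ and $\sq{w}\in W$, a P-question $[(\gamma,\mathscr{N})]_{\sq{w}}$ with dummy $[(\gamma,\mathscr{S})]_{\sq{w}}$, both of priority order $1$. The enabling relation of $G$ is extended so that every O-move enables every internal P-move, and every internal P-move enables every internal O-move. The positions are the legal j-sequences $\sq{s}$ that obey (DP2) throughout and satisfy $\Hid(\sq{s})\in P_G$.
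\end{definition}

\begin{lemma}[Moves of scratch games]\label{LemScratch}
$D=G[\Gamma,W]$ is a game with $\Hid(D)=G$, and it is effective if $G$ is. The one-move extensions of $\sq{s}\in P_D$ are as follows.
\begin{enumerate}
\item If $\sq{s}$ ends with an internal P-move: only its dummy, pointing as in (DP2).
\item If $\sq{s}$ is empty or ends with an external P-move: the external O-moves $a$ with $\Hid(\sq{s})a\in P_G$.
\item If $\sq{s}$ ends with an O-move: the internal P-moves that point to an O-occurrence of $\pv{\sq{s}}$, and the external P-moves $b$ that point to an external occurrence of $\pv{\sq{s}}$ and satisfy $\Hid(\sq{s})b\in P_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The arena axioms are immediate. No internal move enables an external one, so hiding creates no new enablings or pointers. Also $P_G\subseteq P_D$, whence $\Hid(D)=G$. Visibility after $\mathcal{H}^d$ for $d\geqslant1$ follows from $\Hid(\sq{s})\in P_G$. The definitions exclude all extensions not listed, and for the listed ones only visibility for O remains to be checked.

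In (1), let the last move $p$ point to $t$. The O-view ends with $tp$. If $t$ is internal, these are preceded in the O-view by the occurrence just before $t$. So the justifier of the dummy is visible.

In (2), we have $\ov{\sq{s}}=\ov{\Hid(\sq{s})}$ by induction on $\sq{s}$. Indeed, a non-empty $\sq{s}$ has the form $\sq{t}o\sq{u}p$, where $p$ points to the external O-move $o$, and $\sq{t}$ is again empty or ends with an external P-move. Thus $\ov{\sq{s}}=\ov{\sq{t}}op$.

Finally, (1)--(3) enumerate $P_D$ from an enumeration of $P_G$.
\end{proof}

\subsection{A tape made of pointers}\label{SecTape}
Fix a position of a scratch game. Call its internal O-occurrences \term{cells}. For a cell $z$, let $z^-$ be the P-occurrence just before it, which has the same label, and let $\prev(z)$ be the O-occurrence just before $z^-$. Iterating $\prev$ runs backwards through the cells of the round of $z$ and ends at the external O-move of that round.

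Define $\foc(z)$ to be the justifier of $z^-$ if that justifier is a cell, and $z$ itself otherwise. In both cases $z$ points to $\foc(z)^-$, by (DP2). Hence
\begin{equation}\label{EqView}
\pv{z}=\pv{\prev(\foc(z))}\;.\;\foc(z)^-\;.\;z.
\end{equation}
So when $z$ is the last move, the last two moves of the P-view show the labels of $z$ and of its focus, and the third last is the predecessor of the focus.

A label will consist of a \term{symbol}, a \term{control} value and a bit. The symbol is $\first$, $\stp$, $\junk$ or a \emph{tape symbol}. Cells whose bit is set are \term{keys}. The query selects the initial moves and the keys, and nothing else. Let $\kappa(x)$ be the list of keys in $\pv{x}$, and define the \term{load} of a cell by $\load(z)=\kappa(\prev(z))$. A cell is \emph{unloaded} if this list is empty. By \eqref{EqView},
\begin{equation}\label{EqLoad}
\kappa(z)=\begin{cases}\load(\foc(z))\,.\,z&\text{if $z$ is a key;}\\ \load(\foc(z))&\text{otherwise.}\end{cases}
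\end{equation}
In particular, \emph{unless the last cell is a key, the next cell inherits the load of the current focus}.

A \term{step} is an internal P-move followed by its dummy; it \emph{writes} the symbol of the new cell. If the last cell is $z$ and its focus is $h$, we use four kinds of step:
\begin{center}
\begin{tabular}{lll}
Step & P points to & New focus\\ \hline
\textsc{Push} & the opening occurrence & the new cell\\
\textsc{Rewind} & the last occurrence & $z$\\
\textsc{Next} & the third last occurrence, which is a cell & $\prev(h)$\\
\textsc{Call} & the only key in $\kappa(z)$ & that key
\end{tabular}
\end{center}
The outer tag of a cell holds a \term{register}, a word over the five letters $\ell,\hbar,\Lbag,\Rbag,\#$, where the $i$-th letter is coded as $\ell^i\hbar$. A step copies the register, and it may pop or push a letter at the left end.

\begin{definition}[Tapes]
A \term{tape} is a sequence $y_1\dots y_n$ ($n\geqslant0$) of consecutive cells of one round that have tape symbols and are immediately preceded by an unloaded $\stp$-cell. A position \term{rests} on the tape if it ends with these cells and its last cell $z$ has empty $\kappa(z)$. A round is \term{closed} on the tape if $n\geqslant 1$ and the rest of the round consists of an unloaded $\stp$-cell, one or more $\junk$-cells, and an external P-move.
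\end{definition}

We maintain two invariants:
\begin{itemize}
\item[(I1)] the first cell of each round, and no other cell, has the symbol $\first$;
\item[(I2)] $\kappa(x)$ has length at most $1$ for each O-occurrence $x$, and it is empty if $x$ is external.
\end{itemize}

\begin{lemma}[Routines]\label{LemRoutines}
The following routines preserve (I1) and (I2). In each of them, P's next move is chosen using only the inner elements of the last two moves of the P-view and the first letter of the register.
\begin{itemize}
\item \textsc{Start}. After an initial move, come to rest on the empty tape.
\item \textsc{Attach}. From rest on $y_1\dots y_n$, come to rest on $y_1\dots y_n\,k\,y$, where $k$ is an unloaded key, $\load(y)=k$, and the two new symbols are prescribed.
\item \textsc{Sweep}. From rest on $y_1\dots y_n$, come to rest on $y_n'\dots y_1'y_0'$, where $\load(y_i')=\load(y_i)$ for $i\geqslant1$ and $y_0'$ is unloaded. The new symbols are written by any given letter-to-letter finite-state transducer that reads $y_n,\dots,y_1$ and an end marker, and may operate on the register.
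\item \textsc{Deliver}. Suppose that the position rests on a tape in which exactly one cell has a symbol from a given set, and that this cell is loaded with a key from the round of the external O-occurrence $o$. Close the round on this tape by a prescribed external move pointing to $o$, provided that the move is valid in $G$.
\item \textsc{Resume}. After an O-move that points to the last move of a round closed on $y_1\dots y_n$, produce in the new round the result of \textsc{Sweep} on that tape.
\end{itemize}
\end{lemma}
\begin{proof}
The control value of the last cell records the place in the routine and the state of the transducer. The symbol of the focus is visible by \eqref{EqView}. No cell below is a key except $k$.

\textsc{Start}. \textsc{Push} twice, writing $\first$ and $\stp$. Both cells are unloaded, and the last has empty $\kappa$.

\textsc{Attach}. \textsc{Push} a key $k$. It is unloaded because the position was at rest, and it is its own focus. So $\kappa(k)=k$. Then \textsc{Rewind}, creating $y$. We have $\load(y)=\kappa(k)=k$ and $\foc(y)=k$. By \eqref{EqLoad}, $\kappa(y)=\load(k)$ is empty.

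\textsc{Sweep}. \textsc{Rewind}, writing $\stp$. The new cell is unloaded, and its focus is the previous last cell. While the focus is a cell $y_i$ with a tape symbol, do \textsc{Next}, creating $y_i'$; it inherits the load of $y_i$. Eventually the focus is the unloaded $\stp$-cell before the old tape. Then \textsc{Push}, creating $y_0'$. This cell is unloaded and is its own focus, so the position is at rest.

\textsc{Deliver}. \textsc{Rewind}, writing $\stp$ in an unloaded cell. All further cells get the symbol $\junk$. Do \textsc{Next} until the focus is the distinguished cell. By \eqref{EqLoad}, its load is now the only key in the P-view. \textsc{Call} that key, and do \textsc{Next} until the focus has the symbol $\first$. By (I1), the focus is now the first cell $u$ of the round of $o$. By \eqref{EqView}, the third last occurrence of the P-view is $\prev(u)=o$. Play the external move, pointing there. The last cell $z$ satisfies $\kappa(z)=\load(u)=\kappa(o)$, which is empty.

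\textsc{Resume}. Let the O-move $o$ point to $p$. Then $\pv{o}=\pv{z}\,p\,o$, where $z$ is the last $\junk$-cell before $p$. Make a step pointing to $z$ and write $\first$; the focus becomes $z$. While the focus has the symbol $\junk$, do \textsc{Next}, writing $\junk$. When the focus is the unloaded $\stp$-cell that follows $y_n$, do \textsc{Next}, writing $\stp$. The new cell is unloaded and its focus is $y_n$. This is the situation after the first step of \textsc{Sweep}, and we continue as there.

Invariant (I1) is clear. For (I2), keys are created only by \textsc{Attach}, where $\kappa(k)=k$. Any other cell has the same $\kappa$ as some earlier O-occurrence, by \eqref{EqLoad}. An initial move has empty $\kappa$. So does an external O-move that points to the end of a closed round, by the last sentence on \textsc{Deliver}.
\end{proof}

\subsection{Completeness}\label{SecCompleteness}
We now describe the machine that is run on the tape.

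\begin{definition}[Tape machines]
A \term{tape machine} for $G$ is a deterministic one-tape Turing machine that also has a register, used as a stack, and can see read-only \term{flags} on finitely many squares. For each inner element $m$ of $G$, it has a start state $q_m$ and a halting state $h_m$. To \term{activate} it for $m$, we flag a blank square anywhere to the right of all squares used or flagged so far, place the head there, and run the machine from $q_m$.
\end{definition}

Along a position of $G$, we activate the machine once for each O-occurrence $a=[m]_{\sq{e}}$. If $a$ is initial, we use a blank tape. Otherwise we use the tape left by the activation that produced the justifier of $a$. By the definition of P-views, the flags then correspond, from left to right, to the O-occurrences of $\pv{a}$. In \term{innocent mode}, the register initially holds $\sq{e}$. In \term{general mode}, it holds $\sq{e}\#\sq{w}$, where $\sq{w}$ is the register left by the chronologically preceding activation, or is empty if there is none.

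\begin{lemma}[Machines for recursive strategies]\label{LemMachine}
Let $G$ be normalized and $\sigma:G$ recursive. There is a tape machine that behaves as follows in general mode, whenever $\sq{s}\in\sigma$ and $\sq{s}a\in P_G$.
\begin{itemize}
\item If $\sigma$ has no response to $\sq{s}a$, the activation for $a$ does not halt.
\item If $\sigma$ responds with $[m']_{\sq{e}'}$, pointing to the $i$-th O-occurrence of $\pv{\sq{s}a}$, it halts in $h_{m'}$ on the $i$-th flagged square. The longest $\#$-free prefix of the register is then $\sq{e}'$.
\end{itemize}
If $\sigma$ is innocent, there is such a machine in innocent mode, whose register never exceeds in length the longer of $\sq{e}'$ and the outer tag of $a$.
\end{lemma}
\begin{proof}
By visibility, a response points to an O-occurrence of the P-view, so $i$ exists. When activated for an initial move, the machine marks the scanned square as the origin. It keeps its data just to the right of the origin, and later activations find the origin by moving left.

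In general mode, the machine ends each activation with $\sq{e}'\#\sq{c}$ in the register, where $\sq{c}\in\{\ell,\hbar\}^*$ codes the position including the response. It leaves the length of that position on the tape. So an activation for $a$ learns $\sq{s}$ and the move $a$ from its register and start state, and the justifier of $a$ from its tape. It enumerates $\sigma$ until a position $\sq{s}ab$ appears, records the data just described, and moves to the $i$-th flag.

In innocent mode, the machine leaves on the tape the P-view including its response. An activation empties the register and appends $a$ to the stored view, pointing to its last move; if $a$ is initial, the view is just $a$. This yields $\pv{\sq{s}a}$. The machine enumerates $\sigma$ until some $\sq{t}ab$ with $\pv{\sq{t}a}=\pv{\sq{s}a}$ appears. By innocence, this happens exactly when $\sigma$ responds to $\sq{s}a$, and then $b$ is the response. It stores the extended view, pushes $\sq{e}'$, and moves to the $i$-th flag.
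\end{proof}

\begin{theorem}[Main theorem]\label{ThmMain}
Let $G$ be a normalized game and $\sigma:G$ a recursive strategy.
\begin{enumerate}
\item If $\sigma$ is innocent, there are a game $D$ and an innocent viable strategy $\phi:D$ with $\Hid(D)=G$ and $\Hid(\phi)=\sigma$. Moreover:
\begin{enumerate}
\item the scheme uses the same function in all states, and this function depends only on the last move and on the inner element of the second last;
\item every P-view of $\phi$ contains at most one selected internal occurrence;
\item if $M_G$ is finite, then so is $M_D$, and so $\phi$ is given by a finite table on the last two moves of the P-view.
\end{enumerate}
\item In general, there are a game $D$ and an h-viable strategy $\phi:D$ with $\Hid(D)=G$ and $\Hid(\phi)=\sigma$.
\end{enumerate}
In both cases $D$ is effective if $G$ is.
\end{theorem}
\begin{proof}
Take the machine $\mathscr{M}$ of Lemma~\ref{LemMachine}, in innocent mode for (1) and in general mode for (2). A tape symbol consists of a work symbol of $\mathscr{M}$, a flag bit, and a \emph{cursor} bit that marks the scanned square. A \emph{blank} has the blank work symbol and neither bit set. Let $D=G[\Gamma,W]$. Here $\Gamma$ is the finite set of labels needed for the program below, and $W$ is the set of codes of registers. In case (1c), we restrict $W$ to registers no longer than the longest outer tag of $G$, which suffices by Lemma~\ref{LemMachine}.

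\smallskip\noindent\emph{The program.} After an external O-move $a=[m]_{\sq{e}}$, P proceeds as follows.
\begin{enumerate}
\item[(i)] The first step stores $m$ in the control and $\sq{e}$ in the register. In case (2) it appends $\#$ and the register of the fourth input, if there is one. That input is the last cell of the preceding round.
\item[(ii)] If $a$ is initial, she runs \textsc{Start}. Otherwise she runs \textsc{Resume} and then \textsc{Sweep}, copying symbols but erasing the cursor. The second reversal restores the order of the tape, which gains a blank at each end. The step in (i) is the first step of \textsc{Start} or \textsc{Resume}.
\item[(iii)] She runs \textsc{Attach}, giving $k$ a blank and $y$ a blank work symbol with flag and cursor. The control now holds $q_m$.
\item[(iv)] While the control holds a non-halting state, she simulates one transition of $\mathscr{M}$ by two runs of \textsc{Sweep}, each of which adds a blank. The first reads the tape from right to left. At the cursor it updates the work symbol, the register and the state. If $\mathscr{M}$ moves left, it passes the cursor to the next cell written. The second reads from left to right, and passes the cursor to the next cell written if $\mathscr{M}$ moves right. Flags are copied.
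\item[(v)] When the control holds $h_{m'}$, she runs \textsc{Deliver} on the cell with the cursor. The external move is $[m']_{\sq{e}'}$, where $\sq{e}'$ is the longest $\#$-free prefix of the register.
\end{enumerate}

\noindent\emph{The program is a scheme of the required kind.} Let $S$ consist of the inner elements of initial moves, each alone or followed by the inner element of one key. By (I2), only these states arise. The marks used are the last, the third last, the first selected and the second selected occurrence. By Lemma~\ref{LemRoutines}, one function $F$ of the last two moves of the P-view serves for all states, except that in case (2) step (i) also reads the fourth input.

The function $F$ is elementary with $N=6$, since six letters reveal the first letter of the register. Step (i) uses a piece that encodes letter by letter, followed in case (2) by a fixed word and a copying piece. Any other step uses a fixed word and a piece that copies the register, possibly skipping its first letter. The external move uses a piece whose set $C$ consists of the codes of $\ell,\hbar,\Lbag,\Rbag$; it decodes up to the first $\#$. By Lemma~\ref{LemElementary}, the realized strategy $\phi$ is viable in case (1) and h-viable in case (2). Claims (a)--(c) follow.

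\smallskip\noindent\emph{The program is correct.} Let $\sq{t}\in\phi$ be empty or end with an external move. We show by induction on the number of rounds that $\Hid(\sq{t})\in\sigma$ and that each round of $\sq{t}$, beginning with $a$ say, satisfies:
\begin{quote}
The round is closed on the tape left by the activation of $\mathscr{M}$ for $a$, and its last cell holds the register left by that activation. The $i$-th flagged cell of the tape is loaded with a key from the round of the $i$-th O-occurrence of the P-view of $a$ in $\Hid(\sq{t})$.
\end{quote}
Assume this for $\sq{t}$, and put $\sq{s}=\Hid(\sq{t})$. By Lemma~\ref{LemScratch}(2), O's possible moves after $\sq{t}$ are exactly the moves $a$ with $\sq{s}a\in P_G$. By Lemma~\ref{LemScratch}(1) and (3), all steps of the program are valid.

If $a$ is not initial, its justifier ends the round of some O-occurrence $a'$. The O-occurrences of $\pv{\sq{s}a}$ are those of the P-view of $a'$ in $\sq{s}$, followed by $a$. Part (ii) copies the tape of that round with its loads. If $a$ is initial, (ii) gives the empty tape, and $a$ is the only O-occurrence of $\pv{\sq{s}a}$. In both cases, (iii) adds a rightmost flagged cell, loaded with a key from the round of $a$. Thus the flagged cells are loaded as claimed, and the tape and register are those of the activation for $a$. Part (iv) simulates this activation and preserves the loads.

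If $\sigma$ has no response to $\sq{s}a$, then (iv) runs forever and no external move is played. Otherwise, let the response $b$ point to the $i$-th O-occurrence $o$ of $\pv{\sq{s}a}$. The simulation halts with the cursor on the $i$-th flagged cell, whose load is a key from the round of $o$. So (v) plays $b$, pointing to $o$. This move is valid by Lemma~\ref{LemScratch}(3), since $\sq{s}ab\in\sigma\subseteq P_G$. The new round has the displayed property.

This completes the induction. It also shows that $\Hid(\phi)$ and $\sigma$ respond in the same way after each common position, so $\Hid(\phi)=\sigma$. Finally, in case (1) the prescribed move depends only on the P-view, and we have seen that it is always valid. Hence $\phi$ is innocent. Lemma~\ref{LemScratch} gives the claims about $D$.
\end{proof}

Strategies definable in PCF are innocent and recursive, so Theorem~\ref{ThmMain}(1) contains the main theorem of \cite{Y17}. Part (a) shows in addition that two inputs suffice for Turing completeness, where \cite{Y17} uses three.

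\begin{lemma}[Soundness]\label{LemSound}
Viable strategies are locally recursive. If a strategy on an effective game is locally recursive or h-viable, then it and its hiding are recursive.
\end{lemma}
\begin{proof}
A function computed by a tabular strategy is partial recursive, by running the table. Now suppose that the finitely many functions of a scheme are partial recursive. States and P-views are computable from positions, so an enumeration of the positions of the game yields one of the realized strategy. The operation $\Hid$ is computable on the positions of an effective game.
\end{proof}

\begin{corollary}[Exact power]\label{CorExact}
Let $\sigma$ be a strategy on an effective normalized game.
\begin{enumerate}
\item If $\sigma$ is innocent, then it is recursive if and only if it is the hiding of a viable strategy on an effective game.
\item In general, $\sigma$ is recursive if and only if it is the hiding of an h-viable strategy on an effective game.
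\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{ThmMain} and Lemma~\ref{LemSound}.
\end{proof}

\begin{remark}
The `if' directions need effectivity. Any strategy contained in a viable one is realized by the same scheme on the game whose positions are the prefixes of its own positions. In this way a game can supply non-recursive information.
\end{remark}

\subsection{Sharpness}
We show that the selected internal occurrence in (1b), the second move in (1a), and the fourth input in (2) cannot be removed from Theorem~\ref{ThmMain}. Recall from \cite{Y17} the \emph{lazy} game of natural numbers: O asks repeatedly, and P represents $n$ by answering $\mathit{yes}$ $n$ times and then $\mathit{no}$.

\begin{proposition}[Sharpness]\label{PropSharp}
Let $\phi$ be realized by a scheme with three inputs, on any game.
\begin{enumerate}
\item If P always points to the last, third last or opening occurrence of the P-view, then $\Hid(\phi)$ is not the denotation of the PCF term
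\[
\lambda f.\lambda x.\,f\,(\mathsf{if}\ x=0\ \mathsf{then}\ (\mathsf{if}\ x=0\ \mathsf{then}\ 0\ \mathsf{else}\ 1)\ \mathsf{else}\ 1).
\]
\item If the scheme uses one function in all states, and this function depends only on the last move, then $\Hid(\phi)$ is not the successor strategy on lazy natural numbers.
\item $\Hid(\phi)$ never responds with different moves to two occurrences of the same initial move. In particular, the finite strategy with maximal position $q\,.\,\mathit{tt}\,.\,q\,.\,\mathit{ff}$, where $q$ is initial, is not of this form.
\end{enumerate}
\end{proposition}
\begin{proof}
Equation \eqref{EqView} uses only (DP2), so it holds in every game.

(1) Consider a round $R$ whose first move $o$ points into a round $R'$. We claim that, at every O-occurrence of $R$, the third last occurrence of the P-view lies in $R$ or $R'$. For $o$, it is the occurrence just before the justifier of $o$, which lies in $R'$. For a cell $z$, it is $\prev(\foc(z))$, which lies in the same round as $\foc(z)$. Since opening occurrences are external, $\foc(z)$ is $z$, or the last or third last occurrence of $\pv{\prev(z)}$. The claim follows by induction.

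By (E2), an external answer points directly to an external question. So an external answer in $R$ points to an initial move or to the first move of $R$ or $R'$. However, the denotation of the term has a position with the four rounds
\[
q_0\,q_f\mid q_1\,q_x\mid \mathit{no}\;q_x'\mid \mathit{no}\;\mathit{no}.
\]
Here $q_1$ is O's non-initial request for the argument of $f$, and $q_x,q_x'$ are the two tests of $x$. The last round begins with a move that points into the third, and it ends with an answer to $q_1$. This is a contradiction.

(2) Internal O-moves are dummies, so the moves of a round, pointers aside, are determined by its first move. But the successor strategy has two different responses to the non-initial output question. It queries its input if the last digit read was $\mathit{yes}$, and it answers $\mathit{no}$ otherwise.

(3) In a round that begins with an initial move, all pointers and P-views stay inside the round, by visibility and \eqref{EqView}. So two such rounds that begin with the same move agree for as long as both continue.
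\end{proof}

\subsection{The hierarchy of \texorpdfstring{$n$}{n}-viable strategies}
We now compare strategies \emph{without} hiding. The game $\mathcal{I}(G)$ has no internal moves, so the tape of Section~\ref{SecTape} is not available in it. Thread names take its place.

A \term{queue machine} has a finite control and a word over a finite alphabet. In one transition it inspects the first letter, or finds the word empty, and changes its control; it may delete that letter and may append a letter at the end. We use the classical fact that queue machines, with auxiliary letters, compute every partial recursive function on words \cite{SS}.

\begin{lemma}[Computing in thread names]\label{LemNames}
Every partial recursive function $F$ of the kind occurring in a scheme on $G$ is computed by a viable strategy on $\mathcal{I}(G)$.
\end{lemma}
\begin{proof}
For each of the two opening questions, take a queue machine that starts with the three inner elements and the three $\checkmark$-terminated outer tags of the input. It halts exactly when $F$ is defined. Its queue then holds the required answers: the inner element and mark as a single letter, or the letters of the outer tag followed by $\checkmark$. We add new control values for a reading phase before the computation and a writing phase after it.

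Code the control values and queue letters by distinct words $\ell^i\hbar$. To \emph{record} a configuration, P asks for the inner element of the first input in a new thread. The name of this thread is $\hbar$, followed by the codes of the control and the queue. O's reply, which we call a \emph{memo}, repeats the name in its outer tag. The inputs themselves are read in six threads named $\ell,\dots,\ell^6$, so memos are recognizable from their tags. P obeys three rules.
\begin{enumerate}
\item After the opening move, she records the first reading configuration, with empty queue.
\item After a memo, she does what its control says. In the reading phase, she asks the next question about the inputs. In the computing phase, she records the next configuration of the machine. In the writing phase, she answers O's pending question with the first letter of the queue.
\item Any other O-move is an answer about an input, or a request for the next output letter. The third last move is then a memo. She records its configuration, updated by appending that answer or deleting the letter just written, and by advancing the control.
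\end{enumerate}
A move that opens a thread points to the opening occurrence, and so does the first output answer. Any other question about an input points to the previous answer in its thread, and any other output answer points to O's latest request. By rule 3, exactly one question and its memo have been played since that justifier, so it is the third last occurrence. The control tells P which mark to use.

Each rule inspects only inner elements and a bounded prefix of a tag. Each new outer tag is a fixed word, or consists of a fixed word, a piece with $C=\{\ell,\hbar\}$ that copies the queue up to the closing bracket, and another fixed word. The rules thus form a scheme on $\mathcal{I}(G)$ with elementary functions, whose two states are the opening questions. By Lemma~\ref{LemElementary}, it realizes a viable strategy.

It remains to see that thread names are not reused when $F$ is defined. The queue grows strictly during reading and shrinks strictly during writing. A halting deterministic computation repeats no configuration, and different phases have different control values. So all the moves are valid, and the strategy returns the value of $F$. When $F$ is undefined, the writing phase is never reached.
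\end{proof}

\begin{theorem}[The hierarchy has two levels]\label{ThmHierarchy}
For every game and every $n\geqslant2$, the $n$-viable strategies are exactly the locally recursive ones. They include the viable strategies, and on some effective normalized game the inclusion is strict.
\end{theorem}
\begin{proof}
We show by induction on $n$, for all games at once, that $n$-viable strategies are locally recursive. The case $n=1$ is part of Lemma~\ref{LemSound}. If $\tau:\mathcal{I}(G)$ is $n$-viable, it is locally recursive by the induction hypothesis, and hence recursive by Lemma~\ref{LemSound}. So the function it computes is partial recursive, which gives the case $n+1$.

Conversely, locally recursive strategies are $2$-viable by Lemma~\ref{LemNames}. In particular, $1$-viable strategies are $2$-viable on all games. By induction, $n$-viable strategies are $(n+1)$-viable. This proves the first two assertions.

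For strictness, take the game whose maximal positions are $[q]_{\ell^j}[a]_{\ell^k}$ for $j,k\in\mathbb{N}$. Let $\sigma$ answer $[q]_{\ell^j}$ with $[a]_{\ell^{2^j}}$. This strategy is total, innocent and locally recursive. Suppose that it is viable, and consider the play in which its table writes the outer tag on the input $(\square,\square,[q]_{\ell^j})$. No bracket is read or written, so the m-view is empty. The finite table mentions at most $c$ thread names, for some $c$ independent of $j$. At each turn of P, the rest of the play is determined by the last $K$ moves and the progress made in each of these threads. There are only $O((j+2)^c)$ such configurations. None can repeat, since the play ends with $\checkmark$. But the play has more than $2^j$ turns, a contradiction for large $j$.
\end{proof}

\begin{remark}
The diagrams of \cite{Y17} suppress thread names and sometimes repeat a question indefinitely. One may accordingly allow a table to open fresh anonymous threads, with justifiers among the last $K$ moves or at the opening occurrence. The separation is unaffected: only the at most $K$ threads with a move among the last $K$ can be continued, so there are still polynomially many configurations.
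\end{remark}

\begin{corollary}[Collapse under hiding]
For every $n\geqslant1$, an innocent strategy on an effective normalized game is recursive if and only if it is the hiding of an $n$-viable strategy on an effective game.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{ThmMain} and~\ref{ThmHierarchy} with Lemma~\ref{LemSound}.
\end{proof}

\section{Conclusion and future work}\label{SecConclusion}
Up to hiding, viability agrees with recursiveness for innocent strategies on all effective games. One additional readable move extends the agreement to all strategies. Without hiding, iterating the definition of viability gains power exactly once.

Two questions remain. First, all positions in this paper satisfy visibility, as in \cite{Y17}, and Lemma~\ref{LemMachine} uses this. We have not treated games without visibility, such as those needed for higher-order references. Second, Proposition~\ref{PropSharp}(2) concerns schemes that use one function in all states. We have not determined whether reading a single move suffices when the function may depend on the state.

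\end{document}
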